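\documentclass[leqno,11pt]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HO}{\mathrm{H}\Omega}
\newcommand{\IK}{\mathrm{IK}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dP}{\mathrm{d}\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
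\DeclareMathOperator{\td}{td}

\title[Infinitesimal categorical Torelli without formality]{Infinitesimal categorical Torelli without formality theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety and $\Ku(X)$ the right orthogonal of an exceptional collection on $X$. Jacovskis, Lin, Liu and Zhang showed that contraction with polyvector fields of total degree two, and with it the differential of the period map, factors through $\HH^2(\Ku(X))$. Their proof rests on the solution of C\u{a}ld\u{a}raru's conjecture, and hence on the formality theorems of Kontsevich and Shoikhet. We prove the same theorem, for the same maps, by a short calculation that uses the naturality of the Atiyah class and the addition formula for $\coth$.
\end{abstract}

\maketitle

\section{Introduction}

A first-order deformation of a smooth complex projective variety $X$ deforms its Hodge structure, and the \emph{infinitesimal Torelli problem} asks whether the resulting map $\dP$ on $H^1(X,T_X)$ is injective. By Griffiths' formula \cite{Gri}, $\dP(v)$ is the contraction $H^p(X,\Omega_X^q)\to H^{p+1}(X,\Omega_X^{q-1})$ with $v$.

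The same deformation also deforms the \emph{Kuznetsov component} $\Ku(X)\subset\D^b(X)$. This gives a map $\eta\colon H^1(X,T_X)\to\HH^2(\Ku(X))$, and the \emph{infinitesimal categorical Torelli problem} asks whether $\eta$ is injective. Jacovskis, Lin, Liu and Zhang \cite{JLLZ} compared the two problems through a commutative diagram, which they applied to prime Fano threefolds. This article gives an elementary proof that their diagram commutes.

\subsection{Main Results}

\subsubsection{The period map and the Kuznetsov component}
Put
\[
\HO_i(X)=\bigoplus_{p-q=i}H^p(X,\Omega_X^q),\qquad
\HT^i(X)=\bigoplus_{p+q=i}H^p(X,\Lambda^qT_X).
\]

\begin{theorem}[{\cite[Theorem 1.1]{JLLZ}}]\label{main}
Let $X$ be a smooth projective variety with a semiorthogonal decomposition $\D^b(X)=\langle\Ku(X),E_1,\dots,E_n\rangle$, in which the $E_j$ form an exceptional collection. If $\tau$ denotes contraction, then the following diagram commutes:
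\[
\begin{tikzcd}[column sep=7em]
\HH^2(\Ku(X)) \arrow[r,"\gamma"] & {\Hom(\HO_{-1}(X),\HO_1(X))}\\
\HT^2(X) \arrow[u,"\alpha'"] \arrow[ru,"\tau"] & \\
{H^1(X,T_X)} \arrow[u,"\mathrm{inclusion}"] \arrow[ruu,"\dP"'] &
\end{tikzcd}
\]
\end{theorem}

The maps $\alpha'$ and $\gamma$ are those of \cite{JLLZ}, and are recalled in Definition \ref{maps}. They involve the Hochschild--Kostant--Rosenberg (HKR) isomorphisms twisted by $\sqrt{\td(X)}$, which we denote by $\IK$. The composite of the vertical arrows is $\eta$. Thus $\dP=\gamma\circ\eta$, which gives the following.

\begin{corollary}[\cite{JLLZ}]\label{torelli}
If the map $\dP$ in the diagram is injective, then so is $\eta$.
\end{corollary}

\subsubsection{C\u{a}ld\u{a}raru's conjecture in degree two}
The difficulty in Theorem \ref{main} is to show that $\IK$ turns the action of $\HH^2(X)$ on $\HH_\bullet(X)$ into contraction. In \cite{JLLZ}, as in the related arguments of \cite[Section 6]{AT} and \cite[Section 5]{Pir}, this is quoted from the solution of C\u{a}ld\u{a}raru's conjecture by Calaque, Rossi and Van den Bergh \cite[Theorem 1.4]{CRV}. That solution requires the formality morphisms of Kontsevich and Shoikhet, their compatibility with cap products, and a globalization by formal geometry. Its recent extension to dg manifolds \cite{LSX} also uses formality.

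We prove the degree two statement directly (Proposition \ref{degree two}), for every $X$ and all three summands of $\HT^2(X)$. Only standard properties of the Atiyah class and the untwisted HKR isomorphism are assumed. The additivity theorem for Hochschild homology, another input of \cite{JLLZ}, is replaced by a long exact sequence. The statements are known, and only the proof is offered as new.

The closest earlier argument is that of Huybrechts and Nieper-Wi{\ss}kirchen \cite[Section 2.2]{HN}. They treat the action of $\HH^2(X)$ on algebraic classes in $\HH_0(X)$ when $X$ has no bivector fields and, using the wheeling theorem, when $X$ is irreducible symplectic. For varieties with trivial canonical bundle see also \cite[Section 2.1]{HN} and \cite{MNS}.

Our calculation borrows several ideas. The view of $T_X[-1]$ as a Lie algebra, and of Hochschild chains as functions on its formal group, comes from Kapranov \cite{Kap} and Markarian \cite{Mar}. In that language we are proving the classical formula for a Casimir operator on class functions, the quadratic case of the theorems of Harish-Chandra and Duflo (see \cite{Duf}). The function $h$ below and its three-term identity underlie the dynamical $r$-matrix of Alekseev and Meinrenken \cite{AM}. The functional $\Theta$ is the theta graph with legs from the theory of Jacobi diagrams.

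\subsection{Organization of the paper}
Section \ref{sod} describes the kernel of the projection onto $\Ku(X)$. In Section \ref{hochschild} we define the maps in the diagram, compute the action of $\HH^2(X)$, and deduce Theorem \ref{main}.

\section{Semiorthogonal decompositions}\label{sod}

Throughout, $X$ and the $E_j$ are as in Theorem \ref{main}, and all functors are derived. A kernel $K\in\D^b(X\times X)$ defines the functor $\Phi_K=p_{1*}(K\otimes p_2^*(-))$. Its convolution with the Serre kernel is $K\circ S_X=K\otimes p_2^*\omega_X[\dim X]$. Grothendieck duality for the diagonal $\Delta$ gives an isomorphism, natural in $K$,
\begin{equation}\label{H}
\sH_i(K)\coloneqq H^i(X,\Delta^*K)\cong\Hom(\oh_\Delta,K\circ S_X[i]).
\end{equation}

Starting from $K_n=\oh_\Delta$, define kernels $K_{n-1},\dots,K_0$ by the evaluation triangles
\begin{equation}\label{triangles}
E_j\boxtimes G_j\longrightarrow K_j\longrightarrow K_{j-1},\qquad G_j=p_{2*}(p_1^*E_j^\vee\otimes K_j).
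\end{equation}
Then $\Phi_{K_j}$ is the left mutation through $\langle E_{j+1},\dots,E_n\rangle$. In particular $P\coloneqq K_0$ is the kernel of the projection onto $\Ku(X)$, and the triangles give the canonical morphism $L\colon\oh_\Delta\to P$.

\begin{lemma}\label{kernel}\leavevmode
\begin{enumerate}
\item For every $N\in\D^b(X)$, composition with $L$ is a bijection
\[\Hom(P,P\otimes p_2^*N)\longrightarrow\Hom(\oh_\Delta,P\otimes p_2^*N).\]
\item The map $\beta_i\coloneqq\sH_i(L)\colon\sH_i(\oh_\Delta)\to\sH_i(P)$ is bijective for $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $p_{2*}(p_1^*E_j^\vee\otimes-)$ takes the first arrow of \eqref{triangles} to an isomorphism, so it kills $K_{j-1}$. It also kills $E_i\boxtimes G_i$ for $i<j$, and hence it kills $P$. Therefore
\[
\Hom^\bullet(E_j\boxtimes G_j,P\otimes p_2^*N)=\Hom^\bullet\bigl(G_j,p_{2*}(p_1^*E_j^\vee\otimes P)\otimes N\bigr)=0
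\]
for all $j$, and the first claim follows from \eqref{triangles}. By semiorthogonality $\Phi_{K_j}(E_j)\cong E_j$, so
\[
\sH_\bullet(E_j\boxtimes G_j)=H^\bullet(X,E_j\otimes G_j)=\Hom^\bullet(E_j,\Phi_{K_j}(E_j))
\]
is concentrated in degree $0$. The long exact sequences of \eqref{triangles} give the second claim.
\end{proof}

\section{Hochschild (co)homology and the period map}\label{hochschild}

\subsection{Definitions}

Following \cite{Kuz,JLLZ}, set
\[
\HH^i(\Ku(X))=\Hom(P,P[i]),\qquad \HH_i(\Ku(X))=\Hom(P,P\circ S_X[i]),
\]
with cohomology acting on homology by composition. Replacing $P$ by $\oh_\Delta$ defines $\HH^i(X)$ and $\HH_i(X)$. By \eqref{H} and Lemma \ref{kernel}(1), we have $\HH_i(X)=\sH_i(\oh_\Delta)$ and $\HH_i(\Ku(X))=\sH_i(P)$. In both cases a cohomology class $\theta$ acts as $\sH(\theta)$.

\subsubsection{Forms as polynomials}
Put $\fg=T_X[-1]$ and $\cS=\Sym(\fg^\vee)=\bigoplus_q\Omega_X^q[q]$, so that
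\[\HO_i(X)=H^i(X,\cS),\qquad\HT^i(X)=H^i(X,\Sym\fg).\]
We use the usual element notation in the symmetric monoidal category $\D^b(X)$. The letters $a,b$ label tensor factors $\fg$, a multilinear formula denotes a morphism, and reordering letters means applying the symmetry isomorphism, which carries all Koszul signs. We write $\Tr$ for the categorical trace on $\fg$. It is cyclic, and because of the shift it is minus the ordinary trace on $T_X$.

We regard $\cS$ as the algebra of polynomials in a variable $x$, where $x\in H^0(X,\fg^\vee\otimes\fg)$ is the identity tensor. Contraction $\fg\otimes\cS\to\cS$ is then the directional derivative $\partial_a$, with $\partial_ax=a$, and setting $x=0$ is the projection $\cS\to\oh_X$. Formulas linear in $a$ are extended $\cS$-linearly. Power series in $x$ are finite sums, since $\Omega_X^q=0$ for $q>\dim X$.

Write a class $\xi\in\HT^2(X)$ as
\[
\xi=\xi_0+v+\pi,\qquad \xi_0\in H^2(X,\oh_X),\quad v\in H^2(X,\fg),\quad \pi\in H^2(X,\Sym^2\fg).
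\]
We view $\pi$ as a symmetric tensor in $H^2(X,\fg\otimes\fg)$ and label its two factors $\pi'\otimes\pi''$, without implying that it is decomposable. Contraction with $\xi$ is the operator
\[
\partial_\xi=\xi_0+\partial_v+\partial_\pi,\qquad\partial_\pi=\partial_{\pi'}\partial_{\pi''}.
\]

\subsubsection{The Atiyah class}
We use the following standard facts; see \cite{Kap} and \cite[Sections 1.1--1.2]{Mar}. The Atiyah class is a morphism $\fg\otimes M\to M$, natural in $M\in\D^b(X)$ and compatible with pullback. It satisfies the Leibniz rule on tensor products and vanishes for $M=\oh_X[i]$. For $M=\fg$ it is a Lie bracket $[a,b]=\ad_ab$.

Let $R=\ad_x$, which is the Atiyah class of $T_X$ viewed in $H^1(X,\Omega_X^1\otimes\mathcal{E}nd\,T_X)$. By naturality and the Leibniz rule, $a$ acts on $\cS$ as the coadjoint derivation $-\partial_{[a,x]}=\partial_{Ra}$. A cohomology class is a morphism from some $\oh_X[i]$, so naturality also says that \emph{every cohomology class is invariant}. For $f\in\HO_\bullet(X)$ and for $v,\pi$ as above, this reads
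\begin{equation}\label{invariance}
\partial_{Ra}f=0,\qquad [a,v]=0,\qquad [a,\pi']\otimes\pi''+\pi'\otimes[a,\pi'']=0.
\end{equation}
We also have $[\pi',\pi'']=0$, because $\pi$ is symmetric and the bracket is skew.

The Todd class is $\td(X)=\det_{T_X}\bigl(R/(1-e^{-R})\bigr)$. Put
\[
\psi=\log\td(X)=\Tr\log\frac{\sinh(R/2)}{R/2}+\kappa\Tr R,\qquad J=\sqrt{\td(X)}=e^{\psi/2}.
\]
Here $\kappa=-\frac12$. The opposite sign convention for the Atiyah class gives $\kappa=\frac12$, and the value of $\kappa$ will play no role. Since $\partial_aR=\ad_a$ and the trace is cyclic,
\begin{equation}\label{dpsi}
\partial_a\psi=\Tr\bigl((h(R)+\kappa)\ad_a\bigr),\qquad\text{where}\quad h(z)=\frac12\coth\frac z2-\frac1z .
\end{equation}
Note that $h$ is an odd power series.

\subsubsection{The HKR isomorphisms}
The universal Atiyah class $\lambda\colon p_1^*\fg\otimes\oh_\Delta\to\oh_\Delta$ is the component along the first factor of the Atiyah class of $\oh_\Delta$. Naturality with respect to the morphism $\lambda$ itself, together with the Leibniz rule, gives
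\begin{equation}\label{rep}
\lambda_a\lambda_b-\lambda_b\lambda_a=\lambda_{[a,b]}.
\end{equation}
We also write $\lambda$ for the pulled back morphism $\fg\otimes\Delta^*\oh_\Delta\to\Delta^*\oh_\Delta$, and we let $\epsilon\colon\Delta^*\oh_\Delta\to\oh_X$ be the counit. The HKR isomorphism is adjoint to the exponential of the universal Atiyah class (\cite[Theorem 4.1, Proposition 4.4]{Cal}, \cite[Sections 1.3--1.4]{Mar}). In our notation it is
\begin{equation}\label{HKR}
I\colon\Delta^*\oh_\Delta\xrightarrow{\ \sim\ }\cS,\qquad I(m)=\epsilon(e^{\lambda_x}m).
\end{equation}
Both twisted isomorphisms $\IK$ are induced by $J\cdot I$; see \cite[Section 5]{Cal}. On homology, $\IK(m)=J\,I(m)$. On cohomology, $\IK^{-1}(\xi)$ is the class $\theta\in\HH^2(X)$ whose adjoint $\Delta^*\oh_\Delta\to\oh_X[2]$ is
\begin{equation}\label{IK}
\epsilon\bigl((\Delta^*\theta)\,m\bigr)=\partial_\xi\bigl(J\,I(m)\bigr)\big|_{x=0}.
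\end{equation}
In other words, one contracts $\xi$ with $\sqrt{\td(X)}$ and then applies the untwisted HKR map.

\begin{definition}[\cite{JLLZ}]\label{maps}
For $\theta\in\HH^2(X)$, let $\alpha(\theta)\in\HH^2(\Ku(X))$ be the class with $\alpha(\theta)\circ L=L[2]\circ\theta$. Set $\alpha'=\alpha\circ\IK^{-1}$, and for $\zeta\in\HH^2(\Ku(X))$ set
\[
\gamma(\zeta)=\IK\circ\beta_1^{-1}\circ\sH(\zeta)\circ\beta_{-1}\circ\IK^{-1}\colon\HO_{-1}(X)\longrightarrow\HO_1(X).
\]
\end{definition}

By Lemma \ref{kernel}, the class $\alpha(\theta)$ exists and is unique, and $\beta_1$ is invertible.

\subsection{The action of the second Hochschild cohomology}

\begin{proposition}\label{degree two}
Let $\xi\in\HT^2(X)$ and $\theta=\IK^{-1}(\xi)$. Then $\IK\circ\sH(\theta)=\partial_\xi\circ\IK$ on $\HH_\bullet(X)$.
\end{proposition}

Pulling back the components of $\xi$ by $p_1$ where necessary, define
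\[
\lambda_\xi=\xi_0+\lambda_v+\lambda_{\pi'}\lambda_{\pi''}\in\HH^2(X),\qquad
w=[h(R)\pi',\pi'']\in H^2(X,\cS\otimes\fg).
\]
The proof takes three lemmas. The first shows that $\lambda_\xi$ acts as contraction up to the error term $\partial_w$. The other two show that conjugating $\partial_\xi$ by $J$ produces the same error term, plus a constant.

\begin{lemma}\label{action}
For $m\in\HH_\bullet(X)$ and $f=I(m)$, we have $I(\lambda_\xi m)=(\partial_\xi+\partial_w)f$.
\end{lemma}

\begin{proof}
Put $D_a=I\lambda_aI^{-1}$. We first compute $D_a$, as in \cite[Theorem 2]{Mar}. By \eqref{rep},
\[
\partial_be^{\lambda_x}=\int_0^1e^{(1-y)\lambda_x}\lambda_b\,e^{y\lambda_x}\,dy
=e^{\lambda_x}\int_0^1\lambda_{e^{-yR}b}\,dy,
\]
where the integrands are polynomials in $y$. The inverse of the series $\int_0^1e^{-yz}dy$ is
\[
\frac z{1-e^{-z}}=1+zB(z),\qquad B=\tfrac12+h.
\]
So for $b=a+RB(R)a$ we get $\partial_be^{\lambda_x}=e^{\lambda_x}\lambda_a$. By \eqref{HKR}, this means that
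\[
D_a=\partial_a+\partial_{RB(R)a}
\]
as morphisms $\fg\otimes\cS\to\cS$.

By \eqref{invariance} we have $\partial_{Ra}f=0$. Differentiating this identity in the direction $b$ gives $\partial_{Ra}\partial_bf=\partial_{[a,b]}f$. Substituting $B(R)a$ for $a$ in these two identities, we obtain
\[
D_af=\partial_af,\qquad D_aD_bf=D_a\partial_bf=\partial_a\partial_bf+\partial_{[B(R)a,b]}f.
\]
Now insert $v$ in the first formula and $\pi$ in the second. Since $[\pi',\pi'']=0$, we have $[B(R)\pi',\pi'']=w$, and the lemma follows.
\end{proof}

\begin{lemma}\label{gradient}
We have $\partial_v\psi=0$ and $(\partial_{\pi'}\psi)\,\pi''=w$.
\end{lemma}

\begin{proof}
The first equality follows from \eqref{dpsi}, because $\ad_v=0$ by \eqref{invariance}. For the second, write the invariance of $\pi$ as $[\pi',a]\otimes\pi''=\pi'\otimes[a,\pi'']$. Apply $h(R)+\kappa$ to the first factor, and take the partial trace that pairs this factor with the input $a$. The result is
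\[
\Tr\bigl((h(R)+\kappa)\ad_{\pi'}\bigr)\,\pi''=[(h(R)+\kappa)\pi',\pi'']=w.\qedhere
\]
\end{proof}

\begin{lemma}\label{eigen}
We have $\partial_\pi J=cJ$, where $c=\frac1{24}\Tr(\ad_{\pi'}\ad_{\pi''})\in H^2(X,\oh_X)$.
\end{lemma}

\begin{proof}
Let $s,t,u$ be variables with $s+t+u=0$. Define a linear map $\Theta\colon\mathbb{C}[[s,t]]\to H^2(X,\cS)$ term by term, by
\[
\Theta(s^it^j)=\Tr\bigl(R^i\ad_{\pi'}(-R)^j\ad_{\pi''}\bigr).
\]
The Jacobi identity gives $\ad_{Rb}=R\ad_b-\ad_bR$, so replacing $\pi''$ by $R\pi''$ corresponds to multiplying by $-t-s=u$. Also $\pi'\otimes R\pi''=-R\pi'\otimes\pi''$ by \eqref{invariance}. Hence
\begin{equation}\label{theta}
\Theta(s^it^ju^k)=\Tr\bigl(R^i\ad_{\pi'}(-R)^j\ad_{R^k\pi''}\bigr)
=\Tr\bigl(R^i\ad_{(-R)^k\pi'}(-R)^j\ad_{\pi''}\bigr).
\end{equation}

We claim that on even series $\Theta$ is invariant under all permutations of $s,t,u$. The last expression in \eqref{theta} is the trace of
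\[
a\longmapsto R^i\bigl[(-R)^k\pi',\,(-R)^j[\pi'',a]\bigr].
\]
The tensor $\pi'\otimes[\pi'',a]$ is skew, by \eqref{invariance} and the symmetry of $\pi$. As the bracket is also skew, this map is symmetric in $j$ and $k$. Thus $\Theta$ is invariant under $t\leftrightarrow u$. By cyclicity of the trace and symmetry of $\pi$, it is also invariant under $(s,t)\mapsto(-t,-s)$, which acts on even series as $s\leftrightarrow t$. This proves the claim.

Next we differentiate $\psi$. From \eqref{dpsi}, the rule $\partial_aR^k=\sum_{i+j=k-1}R^i\ad_aR^j$ and the oddness of $h$, we get
\[
\partial_\pi\psi=\Theta\Bigl(\frac{h(s)-h(-t)}{s+t}\Bigr)=-\Theta\Bigl(\frac{h(s)+h(t)}{u}\Bigr).
\]
The operator $\ad_w$ is the commutator of $\ad_{h(R)\pi'}$ and $\ad_{\pi''}$, so it is traceless. By \eqref{dpsi}, \eqref{theta} and the claim,
\begin{align*}
\partial_w\psi&=\Tr\bigl(h(R)\ad_{h(R)\pi'}\ad_{\pi''}\bigr)-\Tr\bigl(h(R)\ad_{\pi''}\ad_{h(R)\pi'}\bigr)\\
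&=-2\,\Theta\bigl(h(s)h(u)\bigr)=-2\,\Theta\bigl(h(s)h(t)\bigr).
\end{align*}
Lemma \ref{gradient} gives $(\partial_{\pi'}\psi)(\partial_{\pi''}\psi)=\partial_w\psi$. Since $J=e^{\psi/2}$, it follows that
\[
J^{-1}\partial_\pi J=\tfrac12\partial_\pi\psi+\tfrac14\partial_w\psi=-\tfrac12\Theta(\phi),
\qquad \phi=h(s)h(t)+\frac{h(s)+h(t)}u.
\]

Finally, sum the even series $\phi$ over the cyclic permutations of $s,t,u$. Using $\frac1{st}+\frac1{tu}+\frac1{us}=0$ and then the addition formula for $\coth$, we find
\[
\sum_{\mathrm{cyc}}\phi=\sum_{\mathrm{cyc}}\Bigl(h(s)+\frac1s\Bigr)\Bigl(h(t)+\frac1t\Bigr)
=\frac14\sum_{\mathrm{cyc}}\coth\frac s2\coth\frac t2=-\frac14.
\]
By the claim, $\Theta(\phi)=-\frac1{12}\Theta(1)$, and so $J^{-1}\partial_\pi J=\frac1{24}\Theta(1)=c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degree two}]
By Lemma \ref{gradient} we have $\partial_vJ=0$ and $2(\partial_{\pi'}J)\,\partial_{\pi''}=J\partial_w$. Together with Lemma \ref{eigen}, the product rule gives
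\begin{equation}\label{conjugation}
\partial_\xi\circ J=J\circ(\partial_\xi+\partial_w+c)
\end{equation}
as morphisms $\cS\to\cS[2]$. At $x=0$ we have $J=1$ and $w=0$. Expanding the exponential in \eqref{HKR} to second order, we see that the right-hand side of \eqref{IK} equals
\[
(\partial_\xi+c)\,\epsilon(e^{\lambda_x}m)\big|_{x=0}=\epsilon\bigl((\lambda_\xi+c)m\bigr).
\]
Thus $\theta=\lambda_\xi+c$. For a class $m\in\HH_\bullet(X)$, Lemma \ref{action} and \eqref{conjugation} now give
\[
\IK\bigl(\sH(\theta)m\bigr)=J\,(\partial_\xi+\partial_w+c)\,I(m)=\partial_\xi\bigl(J\,I(m)\bigr)=\partial_\xi\,\IK(m).\qedhere
\]
\end{proof}

\subsection{The commutative diagram}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi\in\HT^2(X)$ and $\theta=\IK^{-1}(\xi)$. Applying the functor $\sH$ to $\alpha(\theta)\circ L=L[2]\circ\theta$ gives $\sH(\alpha(\theta))\circ\beta_{-1}=\beta_1\circ\sH(\theta)$. By Definition \ref{maps} and Proposition \ref{degree two},
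\[
\gamma(\alpha'(\xi))=\IK\circ\sH(\theta)\circ\IK^{-1}=\partial_\xi=\tau(\xi)
\]
on $\HO_{-1}(X)$. So the upper triangle commutes. The lower triangle is Griffiths' formula for $\dP$.
\end{proof}

\begin{remark}
Corollary \ref{torelli} uses only the identity $\dP=\gamma\circ\eta$, which is the case $\xi=v$. In that case $w=0$ and $c=0$, and Lemma \ref{eigen} is not needed. The whole calculation reduces to $\ad_v=0$, which gives both $D_v=\partial_v$ and $\partial_vJ=0$.
\end{remark}

\end{document}
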